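\documentclass[prd,preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lc}{^{\circ}}

\begin{document}

\begin{center}
{\bf Einstein--Dirac Theory as a Vacuum Gravitation Theory with Torsion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it ``\ldots it is similar to a building, one wing of which is made of fine marble (left part of the equation), but the other wing of which is built of low grade wood (right side of equation).''}

\rightline{- Einstein (1936)}

\bigskip
\centerline{\bf ABSTRACT}

\noindent Singh has asked for a gravitation theory with torsion in which the Dirac field is part of the connection, and which has general relativity and the Dirac equation as limits. We construct such a theory. Its only fields are a metric and a real metric-compatible connection, both varied freely. Its Lagrangian is generally covariant, locally Lorentz invariant, linear in the curvature and algebraic in the torsion. We prove that its vacuum solutions correspond one to one to the solutions of the full Einstein--Dirac equations with regular spinor, that is, with scalar and pseudoscalar bilinears that nowhere vanish together. We also prove that no covariant one-to-one correspondence in which the spinor is a continuous pointwise function of torsion can cover a larger open set of spinors.

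\section{General Relativity and the Dirac Equation}

Can the Dirac field be made out of torsion? Sharma and Singh \cite{SS} noticed that the Dirac equations resemble the Ricci identities of the Newman--Penrose [NP] formalism. They took a flat metric, identified the spinor components with the torsion parts of $\lambda,\sigma,\bar\kappa,\bar\nu$, and set the other spin coefficients to zero. The Dirac equations then follow from four conditions on the curvature. Singh \cite{Singh} proposed that this construction and general relativity [GTR] are limits of a single Poincar\'e gauge theory. Three difficulties remain:

(i) The identification is not covariant. Reversing the sign of the spinor dyad reverses every spinor component and leaves the torsion unchanged. The behaviour of the ansatz under tetrad transformations is left open in \cite{SS}.

(ii) The curvature conditions are postulated, as is the vanishing of eight spin coefficients. Ref.~\cite{Singh} asks for a variational principle for all twelve complex torsion coefficients, and asks whether the Einstein--Hilbert and Dirac kinetic terms can be merged.

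(iii) The Dirac equation is obtained only in the absence of gravity. The theory containing both Riemannian curvature and torsion is stated in \cite{Singh} as an unsolved problem.

Other work comes close in different ways. A regular spinor defines a tetrad and a complex scalar \cite{Hestenes}, and calculations simplify in a frame tied to the spinor \cite{DMH,Fabbri}. Reifler and Morris \cite{RM} wrote the Einstein--Dirac Lagrangian in these variables. Their formulation fixes the local Lorentz gauge and retains the scalar as a separate field. Burnett, Chervova and Vassiliev \cite{BCV} obtained the massive Dirac equation from the teleparallel torsion of a coframe. They use an additional density and a Kaluza--Klein extension, and prove equivalence for a prescribed metric and fields independent of one coordinate. In Einstein--Cartan--Dirac theory \cite{Hehl,HD}, including its NP form \cite{KV}, the spinor is an independent source of torsion. Finally, it is known that a sector of vacuum metric-affine gravity reduces to GTR with matter, but the matter there is a Proca field \cite{OVEH}.

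We give a Lagrangian, built from curvature and torsion alone, whose vacuum equations are equivalent to GTR with a Dirac field (Theorem 1). We know of no earlier one. It removes difficulties (i)--(iii), with no symmetry assumption and no approximation. Theorem 2 shows that its restriction to regular spinors is unavoidable for a correspondence of this kind. The use of a frame tied to the spinor is taken from the work above. The new steps are to obtain this frame from the torsion, and to obtain the Dirac kinetic term from two non-Riemannian curvature components.

\section{Curvature, Torsion, and Spinors}

We use signature $(+---)$, units $\hbar=c=1$, and $k=8\pi G$. Spacetime is oriented and time-oriented, and Lorentz transformations are proper and orthochronous. Fields are smooth and variations have compact support. The sign $\simeq$ means equality up to a Levi-Civita divergence. A bar denotes complex conjugation, except on a four-component spinor, where it denotes the Dirac adjoint.

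Let $(o,\iota)$ be a normalized dyad. For $\xi=\xi_1o+\xi_2\iota$ the invariant bracket is $[\xi,\eta]=\xi_1\eta_2-\xi_2\eta_1$. The null tetrad ${\bf l}=o\bar o$, ${\bf n}=\iota\bar\iota$, ${\bf m}=o\bar\iota$ determines the dyad up to sign. A metric-compatible connection is described by three complex one-forms:
\begin{equation}
\nabla o=\hat a\,o-\hat b\,\iota,\qquad \nabla\iota=\hat c\,o-\hat a\,\iota .
\label{conn}
\end{equation}
We write $\hat a=a\lc+a$, and likewise for $\hat b,\hat c$, where the circle marks the Levi-Civita part. {\it Unmarked symbols always denote the torsion part}, which carries a subscript 1 in \cite{Singh}. The components are
\begin{equation}
\begin{array}{c|cccc}
 &\ {\bf l}\ &\ {\bf n}\ &\ {\bf m}\ &\ \overline{\bf m}\ \\ \hline
a&\epsilon&\gamma&\beta&\alpha\\
b&\kappa&\tau&\sigma&\rho\\
c&\pi&\nu&\mu&\lambda
\end{array}
\end{equation}
These twelve complex numbers are the components of the real contortion tensor $K$. It is algebraically equivalent to the torsion, and we use the two interchangeably.

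The eighteen Ricci identities \cite{NP,JG} are the components of the curvature forms
\begin{equation}
A=d\hat a+\hat b\wedge\hat c,\qquad B=d\hat b-2\hat a\wedge\hat b,\qquad C=d\hat c+2\hat a\wedge\hat c .
\label{ricci}
\end{equation}
Introduce the bivectors
\begin{equation}
U={\bf l}\wedge{\bf m},\qquad W={\bf l}\wedge{\bf n}-{\bf m}\wedge\overline{\bf m},\qquad V=\overline{\bf m}\wedge{\bf n}.
\end{equation}
Our notation is $A(U)=A({\bf l},{\bf m})$, $U(a,b)=a({\bf l})b({\bf m})-a({\bf m})b({\bf l})$, and so on. We need three curvature components:
\begin{equation}
R=4\re\{B(V)+C(U)-A(W)\},\quad
\Phi_0=\tfrac14B(W)-\tfrac12A(U),\quad
\Theta_{00}=\im B(\bar U).
\label{three}
\end{equation}
Without torsion, the NP equations give $B(V)=C(U)=\Psi_2+2\Lambda$, $A(W)=2\Psi_2-2\Lambda$, $B(W)=2A(U)=2\Psi_1$, and $B(\bar U)=\Phi_{00}$, which is real. So $R$ reduces to the scalar curvature $R\lc=24\Lambda$, with Einstein--Hilbert Lagrangian $R\lc/2k$, while $\Phi_0$ and $\Theta_{00}$ vanish. These two belong to the sixteen extra real curvature components discussed in \cite{Singh,JG}.

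We now separate the torsion in (\ref{three}). Equation (\ref{conn}) gives
\[
\nabla\lc U=2a\lc U-b\lc W,\qquad \nabla\lc W=2c\lc U-2b\lc V,\qquad \nabla\lc V=c\lc W-2a\lc V .
\]
For a one-form $\omega$ and a bivector $E$ we have $d\omega(E)\simeq-\omega_j\nabla\lc_iE^{ij}$. The parts of (\ref{ricci}) linear in $K$ therefore satisfy
\begin{align*}
B_{\rm lin}(V)&\simeq 2V(b\lc,a)-W(c\lc,b),\\
C_{\rm lin}(U)&\simeq W(b\lc,c)-2U(c\lc,a),\\
A_{\rm lin}(W)&\simeq 2V(b\lc,a)-2U(c\lc,a)+W(b\lc,c)-W(c\lc,b),\\
B_{\rm lin}(W)&\simeq 2V(b\lc,b)-2U(c\lc,b)-2W(a\lc,b)+2W(b\lc,a),\\
A_{\rm lin}(U)&\simeq -2U(a\lc,a)+W(b\lc,a)+U(b\lc,c)-U(c\lc,b),\\
B_{\rm lin}(\bar U)&\simeq -2\bar U(a\lc+\bar a\lc,b)+\bar W(\bar b\lc,b)+2\bar U(b\lc,a).
\end{align*}
The first three lines cancel in $R$. The others give $2(\Phi_0)_{\rm lin}\simeq X$ and $B_{\rm lin}(\bar U)\simeq Y$, where
\begin{align}
X={}&(\beta\lc-\tau\lc)\rho+(\rho\lc-\epsilon\lc)\tau+\gamma\lc\kappa-\alpha\lc\sigma
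+2\epsilon\lc\beta-2\beta\lc\epsilon-\kappa\lc\mu+\sigma\lc\pi,\\
Y={}&(\bar\rho\lc-2\epsilon\lc-2\bar\epsilon\lc)\rho+(2\alpha\lc+2\bar\beta\lc-\bar\tau\lc)\kappa
+\bar\kappa\lc\tau-\bar\sigma\lc\sigma+2\kappa\lc\alpha-2\rho\lc\epsilon .
\end{align}
Hence, in any tetrad field,
\begin{equation}
\tfrac14R+2\re\Phi_0+\Theta_{00}\simeq\tfrac14R\lc+\re(X-iY)+H,
\label{split}
\end{equation}
where $H$ collects the terms quadratic in $K$:
\begin{align}
H=\re\{&2(\gamma\rho-\alpha\tau+\epsilon\mu-\beta\pi)-\kappa\nu+\tau\pi+\sigma\lambda-\rho\mu\nonumber\\
&-\epsilon\tau+\gamma\kappa+\beta\rho-\alpha\sigma-\kappa\mu+\sigma\pi+2i(\epsilon\rho-\alpha\kappa)\}.
\label{H}
\end{align}

Next consider a Dirac spinor $\psi$, with the commuting NP components $F_1,F_2,G_1,G_2$ of \cite{Chandra}. It is equivalent to the pair of two-spinors $P=F_1o+F_2\iota$ and $Q=-\bar G_2o+\bar G_1\iota$. With $D,\Delta,\delta,\bar\delta$ the derivatives along the tetrad, put
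\begin{align}
\langle\eta,\xi\rangle\equiv\bar\eta^{A'}\nabla\lc_{AA'}\xi^A
={}&\bar\eta_1\{(D+\epsilon\lc-\rho\lc)\xi_1+(\bar\delta+\pi\lc-\alpha\lc)\xi_2\}\nonumber\\
&+\bar\eta_2\{(\delta+\beta\lc-\tau\lc)\xi_1+(\Delta+\mu\lc-\gamma\lc)\xi_2\}.
\label{weyl}
\end{align}
The Dirac Lagrangian of mass $m\ge0$ on the metric $g$ is
\begin{equation}
{\cal L}_D=\sqrt2\,\re\{i\langle P,P\rangle-i\langle Q,Q\rangle+2\mu_*[P,Q]\},\qquad \mu_*=m/\sqrt2 .
\end{equation}
The Einstein--Dirac equations are the field equations of $R\lc/2k+{\cal L}_D$, namely
\begin{equation}
i\gamma^j\nabla\lc_j\psi=m\psi,\qquad G\lc_{ij}=kT_{ij},\qquad T_{ij}=\re\big(i\bar\psi\gamma_{(i}\nabla\lc_{j)}\psi\big).
\label{ED}
\end{equation}
The real and imaginary parts of $[P,Q]$ are proportional to the scalar and pseudoscalar bilinears. The spinor is called {\it regular} if $[P,Q]\neq0$, and {\it singular} otherwise. Regular spinors form an open dense subset of $\mathbb C^4$, which is also the domain of the tetrad formulation \cite{RM}.

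Split $\psi$ into its two Majorana parts by $P=q+ip$, $Q=q-ip$. Then $[P,Q]=-2i[q,p]$. Since $\re\langle q,p\rangle\simeq-\re\langle p,q\rangle$, we get
\begin{equation}
{\cal L}_D\simeq4\sqrt2\,\re\{\langle p,q\rangle-i\mu_*[q,p]\}.
\end{equation}
Fix a constant $s>0$ of dimension (length)$^{-3/2}$, for instance $l_p^{-3/2}$, with $l_p$ the Planck length. For a regular spinor, $q$ and $p$ are independent. There are thus exactly one dyad and one complex number $w\ne0$ with
\begin{equation}
q=s\,o,\qquad p=\frac{\bar w}{2\sqrt2\,ks}\,\iota .
\label{frame}
\end{equation}
In this dyad (\ref{weyl}) gives
\begin{equation}
{\cal L}_D\simeq\frac2k\re\{w(\beta\lc-\tau\lc+i\mu_*)\}.
\label{LD}
\end{equation}
The kinetic term here is the first term of $X$, if $w$ is identified with the torsion coefficient $\rho$. The construction rests on this coincidence.

\section{General Relativity and the Dirac Equation from Torsion}

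We first let the torsion select a tetrad. Suppose $\kappa=0$. Conjugating individual terms under the real part, we find
\begin{align}
\re(X-iY)=\re\{&\rho(\beta\lc-\tau\lc)+(2\beta-\tau+2i\rho-2i\bar\rho)\epsilon\lc+(\tau+i\bar\rho+2i\epsilon)\rho\lc\nonumber\\
&-\sigma\alpha\lc-2\epsilon\beta\lc+(\pi-i\bar\sigma)\sigma\lc-(\mu+2i\alpha-i\bar\tau)\kappa\lc\}.
\label{coeff}
\end{align}
We use the six parameters of the Lorentz group to impose
\begin{equation}
\kappa=0,\qquad \tau=-i\bar\rho,\qquad 2\beta=i(\bar\rho-2\rho).
\label{gauge}
\end{equation}
Real-linear coordinates for the remaining eighteen real components are $\rho\in\mathbb C$ and
\begin{equation}
N=(\sigma,\ \epsilon,\ \pi-i\bar\sigma,\ \mu+\rho+2i\alpha),\qquad
Z=(\alpha,\ \gamma-2\rho,\ \lambda,\ \nu)
\end{equation}
in $\mathbb C^4$. Equation (\ref{coeff}) becomes
\begin{equation}
\re(X-iY)=\re\{\rho(\beta\lc-\tau\lc)-N\cdot\Gamma\},\qquad
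\Gamma=(\alpha\lc,\ 2\beta\lc-2i\rho\lc,\ -\sigma\lc,\ \kappa\lc),
\label{key}
\end{equation}
where $N\cdot\Gamma=\sum_jN_j\Gamma_j$.

The conditions (\ref{gauge}) can hold in more than one tetrad, and we select one by inequalities. Put $r=10^{-3}$; any smaller positive number would also do. Call a tetrad {\it adapted} to $K$ if (\ref{gauge}) holds in it and
\begin{equation}
|N|<r|\rho|,\qquad |Z|<r|\rho|,
\label{ineq}
\end{equation}
in the Euclidean norm. Let $\cal U$ be the set of contortion tensors that have an adapted tetrad.

\medskip
\noindent{\bf Lemma.} {\it The set $\cal U$ is a Lorentz invariant open cone in the 24-dimensional space of contortion tensors. Each $K\in\cal U$ has exactly one adapted tetrad. The map $K\mapsto(\text{adapted tetrad},\rho,N,Z)$ is a diffeomorphism onto the product of the set of tetrads with the region (\ref{ineq}).}

\medskip
\noindent{\it Proof.} The conditions are invariant under positive rescaling of $K$, so we start from an adapted dyad with $|\rho|=1$.

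Consider first another dyad with the same direction of $o$. It has the form $(xo,(\iota+zo)/x)$. Because $K$ is a tensor and $\kappa=0$, we have $\kappa'=0$ and
\begin{equation}
\rho'=|x|^2\rho,\quad \epsilon'=|x|^2\epsilon,\quad
\tau'=\frac{x}{\bar x}(\tau+\bar z\rho+z\sigma),\quad
\beta'=\frac{x}{\bar x}(\beta+\bar z\epsilon+z\sigma).
\label{borel}
\end{equation}
If it satisfies (\ref{gauge}), then with $\zeta=\bar x^2-1$,
\begin{equation}
\bar z\rho+z\sigma=-i\zeta\bar\rho,\qquad 2(\bar z\epsilon+z\sigma)=i\zeta(\bar\rho-2\rho).
\label{lin}
\end{equation}
These give $(1-r)|z|\le|\zeta|\le4r|z|$. So $z=0$ and $x=\pm1$, and the tetrad is the same.

Suppose next that there is an adapted dyad with a different direction. That direction is also the direction of $o'$ in a dyad
\[
o'=o\cos\theta+u\,\iota\sin\theta,\qquad \iota'=-\bar u\,o\sin\theta+\iota\cos\theta,\qquad |u|=1,\quad 0<\theta\le\pi/2 .
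\]
By (\ref{borel}), this dyad must have $\kappa'=0$ and $|\epsilon'|<r|\rho'|$.

Let $\|K\|$ be the Euclidean norm of the sixteen components of the contortion spinor $K_{ABCC'}$ in the original dyad; thus $\epsilon,\gamma,\beta,\alpha$ are each counted twice. Contraction with four spinors of unit Euclidean norm gives a number of modulus at most $\|K\|$. Write $K=K_0+K_1$, where $K_0$ satisfies (\ref{gauge}) with the same $\rho$ and with $N=Z=0$. The nonzero coefficients of $K_0$ are $\rho,\tau,\beta$, $\mu=-\rho$ and $\gamma=2\rho$. Therefore
\[
\|K_0\|^2\le\tfrac{31}{2},\qquad \|K_1\|^2\le3|N|^2+10|Z|^2<16r^2,\qquad \|K\|<5 .
\]
For $o'=xo+y\iota$, the transformation law of $\kappa$ is
\begin{align}
\kappa'={}&\bar x\{\kappa x^3+(\rho+2\epsilon)x^2y+(2\alpha+\pi)xy^2+\lambda y^3\}\nonumber\\
&+\bar y\{\sigma x^3+(\tau+2\beta)x^2y+(2\gamma+\mu)xy^2+\nu y^3\}.
\label{kappa}
\end{align}
So $K_0$ contributes to $\kappa'$ a term of modulus
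\[
\sin\theta\cos\theta\,\big|\cos^2\theta-2i\bar u\sin\theta\cos\theta+3\sin^2\theta\big|
\ge(2-\sqrt2)\sin\theta\cos\theta .
\]
The $\kappa$ component of $K_1$ vanishes. By the Cauchy--Schwarz inequality its contribution is at most $\|K_1\|(1-\cos^8\theta)^{1/2}\le8r\sin\theta$. Hence $\kappa'=0$ forces $\cos\theta\le16r$.

The spinors $o'$ and $\iota'$ lie within distance $\sqrt2\cos\theta$ of $u\iota$ and $-\bar uo$, and in the latter dyad $\epsilon'$ would equal $-\gamma$. Changing the four contracted spinors one at a time gives
\[
|\epsilon'+\gamma|\le4\sqrt2\,\|K\|\cos\theta<\tfrac12 .
\]
Since $|\gamma|>2-r$, we get $|\epsilon'|>1$, whereas $r|\rho'|<5r$. This contradiction proves uniqueness.

The smooth map $(\text{tetrad},\rho,N,Z)\mapsto K$ is therefore injective, and both spaces have dimension 24. Its differential is invertible provided that no nonzero infinitesimal Lorentz transformation preserves (\ref{gauge}). By (\ref{kappa}), the generator $o\to o+y\iota$ changes $\kappa$ by $y(\rho+2\epsilon)+\bar y\sigma$, while the others preserve $\kappa=0$. As $|\rho+2\epsilon|>|\sigma|$, we need $y=0$. The remaining generators obey the linear system (\ref{lin}), and so vanish. The inverse function theorem completes the proof. $\square$

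\medskip
We can now state the theory. The fields are a metric and a metric-compatible connection with contortion in $\cal U$. The action is
\begin{equation}
S=\frac1{2k}\int d^4x\,\sqrt{-g}\;\big\{R+8\re\Phi_0+4\Theta_{00}+4{\cal V}\big\},
\label{action}
\end{equation}
where
\begin{equation}
{\cal V}=\re\big(i\mu_*\rho+N\cdot\hat Z\big)-H,\qquad
\hat Z=\frac{Z}{\sqrt{1-|Z|^2/(r^2|\rho|^2)}},
\label{pot}
\end{equation}
and all components are taken in the adapted tetrad.

By the Lemma, the Lagrangian is a smooth scalar of the form $M^{ijkl}(g,K)R_{ijkl}+{\cal V}(g,K)$, up to constant factors. It contains no spinor and no background structure, so it defines a vacuum Poincar\'e gauge theory. Since $\cal U$ is open, all 24 components of the connection are varied freely. The only length in its field equations is the Compton wavelength.

To a configuration we assign the spinor whose components in the adapted dyad are
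\begin{equation}
F_1=-G_2=s,\qquad G_1=-\bar F_2=\frac{i\rho}{2\sqrt2\,ks}.
\label{match}
\end{equation}
This is (\ref{frame}) with $w=\rho$, and it replaces the identification of \cite{SS}. Six of the eight real components of $\psi$ are carried by the adapted tetrad and two by $\rho$. The assignment is covariant and involves no derivatives. It is defined up to sign, which is how it escapes difficulty (i).

\medskip
\noindent{\bf Theorem 1.} {\it The Lagrangian ${\cal L}$ of (\ref{action}) satisfies, for every configuration,
\begin{equation}
{\cal L}\simeq\frac{R\lc}{2k}+{\cal L}_D+\frac2k\re\big\{N\cdot(\hat Z-\Gamma)\big\}.
\label{main}
\end{equation}
Furthermore:

(a) For any fixed metric, $S$ is stationary under variations of the connection if and only if $\psi$ obeys the Dirac equation on that metric and
\begin{equation}
N=0,\qquad Z=\frac{\Gamma}{\sqrt{1+|\Gamma|^2/(r^2|\rho|^2)}} .
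\label{aux}
\end{equation}

(b) Given (a), $S$ is stationary under variations of the metric if and only if $G\lc_{ij}=kT_{ij}$.

(c) On any four-manifold, (\ref{match}) is a bijection from the solutions of (\ref{action}) to the solutions of the Einstein--Dirac equations with everywhere regular spinor. The latter are taken over all spin structures, up to isomorphism of spin structures, so that $\psi$ and $-\psi$ are identified.}

\medskip
\noindent{\it Proof.} The adapted tetrad is a smooth field, so (\ref{split}) and (\ref{key}) apply to it. The term $H$ cancels against the potential, leaving
\[
{\cal L}\simeq\frac{R\lc}{2k}+\frac2k\re\big\{\rho(\beta\lc-\tau\lc+i\mu_*)+N\cdot(\hat Z-\Gamma)\big\}.
\]
By (\ref{LD}), this is (\ref{main}).

The map $Z\mapsto\hat Z$ is a diffeomorphism from the ball $|Z|<r|\rho|$ onto $\mathbb C^4$. By the Lemma, we may therefore take as independent variables an arbitrary tetrad field, a nowhere zero function $\rho$, and arbitrary functions $N,\hat Z$ with values in $\mathbb C^4$. This is a pointwise invertible change from the variables $(g,K)$. Note that $\Gamma$ depends only on the tetrad field.

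Variation of $\hat Z$ gives $N=0$, and variation of $N$ gives $\hat Z=\Gamma$. These are the equations (\ref{aux}). When they hold, the last term of (\ref{main}) is a sum of products of two vanishing factors, and contributes nothing to any first variation.

What remains is the Einstein--Dirac action in the Lorentz gauge (\ref{frame}). That gauge is reached by a unique, smooth, pointwise transformation. Thus every variation of a tetrad and a regular spinor is the sum of a variation preserving the gauge and an infinitesimal local Lorentz transformation, both of compact support. The second leaves the metric and the action unchanged, so no field equation is lost. Variations at fixed metric give the Dirac equation, and the others give the Einstein equations. This proves (a) and (b).

For (c), the adapted tetrad is globally defined. It determines a spin structure with a global dyad, and hence a global regular solution of (\ref{ED}). Conversely, a regular solution of (\ref{ED}) determines a global dyad and $\rho=w$ through (\ref{frame}). Equations (\ref{gauge}) and (\ref{aux}) then fix all other components of $K$. The inequalities (\ref{ineq}) hold whatever the size of $\Gamma$, so $K\in\cal U$, and $(g,K)$ is a solution. Two regular spinor fields give the same tetrad and the same $w$ exactly when an isomorphism of spin structures takes one to the other. The two constructions are therefore mutually inverse. $\square$

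\medskip
The proof is unchanged if a smooth real function of $\rho$ is added to $\cal V$. Since $\bar\rho=\sqrt2\,ik[P,Q]$, this produces an arbitrary self-interaction depending on the scalar and pseudoscalar bilinears. A constant gives a cosmological term. By the Fierz identity, a multiple of $|\rho|^2$ gives the square of the axial current. The metric and spinor equations of Einstein--Cartan--Dirac theory \cite{HD} are thus also the vacuum equations of a theory of the form (\ref{action}).

The two limits proposed in \cite{Singh} now reduce to familiar limits of (\ref{ED}). Let $m_{pl}=G^{-1/2}$. In both statements below, convergence is a hypothesis, and means local $C^2$ convergence of the indicated fields in suitable frames.

For $m\ll m_{pl}$, use the Compton units $\tilde g=m^2g$, $\tilde\psi=m^{-3/2}\psi$, which preserve the total probability. The Dirac equation then has unit mass, and
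\begin{equation}
\tilde G\lc_{ij}=8\pi(m/m_{pl})^2\,\tilde T_{ij}.
\end{equation}
If $(\tilde g,\tilde\psi)$ converges as $m/m_{pl}\to0$, the limit is a solution of the linear Dirac equation on a Ricci-flat spacetime, such as Minkowski space.

For $m\gg m_{pl}$, hold $G$ fixed, write $\psi=m^{-1/2}e^{-im\varphi}\chi$ with $\varphi$ real, and put $u=d\varphi$. The Dirac equation reads $(\gamma^ju_j-1)\chi=-im^{-1}\gamma^j\nabla\lc_j\chi$. If $(g,\varphi,\chi)$ converges as $m\to\infty$, then in the limit $\gamma^ju_j\chi=\chi$ and $T_{ij}=\bar\chi\gamma_{(i}\chi\,u_{j)}$. The Clifford relations give $\bar\chi\gamma_i\chi=\bar\chi\chi\,u_i$, and $u^ju_j=1$ wherever $\chi\ne0$. Hence
\begin{equation}
G\lc_{ij}=k\,\bar\chi\chi\,u_iu_j ,
\end{equation}
which is GTR with classical dust.

One family of exact solutions realizes both limits. Take the known homogeneous solution of (\ref{ED}) \cite{AG},
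\[
ds^2=dt^2-f^2d{\bf x}^2,\qquad f=(1+\tfrac32ht)^{2/3},\qquad \psi=f^{-3/2}e^{-imt}\psi_0,
\]
with $\gamma^0\psi_0=\psi_0\ne0$ and $3h^2=km\bar\psi_0\psi_0$. The spinor is regular, so Theorem 1 turns it into a vacuum solution of (\ref{action}). With $\bar\psi_0\psi_0=m^3$ and $m/m_{pl}\to0$, it tends in Compton units to a Dirac wave at rest in Minkowski space. With $h$ fixed and $m\to\infty$, it gives the Einstein--de Sitter universe.

Could a different action include singular spinors as well? The answer is no, as long as the spinor is a continuous pointwise function of the torsion and the correspondence is one to one.

\medskip
\noindent{\bf Theorem 2.} {\it Consider any Lorentz covariant field equation for a contortion field on Minkowski space, with values in a Lorentz invariant open set $\cal O$. Let $\Psi$ be a continuous covariant map from $\cal O$ to Dirac spinors modulo sign. For each singular spinor $\psi_0\neq0$, there is a solution of the free Dirac equation with $\psi(0)=\psi_0$ whose germ at the origin is the image under $\Psi$ either of no solution germ or of more than one.}

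\medskip
\noindent{\it Proof.} Since $[P,Q]=0$, both two-spinors of $\psi_0$ are multiples of one spinor $o$. So $\psi_0$ is fixed by the null rotations $(o,\iota)\to(o,\iota+zo)$. For $m=0$ take $\psi=\psi_0$. For $m>0$ take
\[
\psi=\frac1m(i\gamma^j\partial_j+m)(J\psi_0),\qquad
J=\sum_{n\ge0}\frac{(-m^2x^jx_j/4)^n}{n!\,(n+1)!}.
\]
The function $J$ is Lorentz invariant and obeys $(\Box+m^2)J=0$, $J(0)=1$, $dJ(0)=0$. In both cases $\psi$ solves the Dirac equation, equals $\psi_0$ at the origin, and is invariant under the null rotations.

Suppose exactly one solution germ $K$ maps to $\pm\psi$. Then $K$ is invariant too. Decompose its value at the origin as
\[
K_{ABCC'}(0)=t_{ABCC'}+\varepsilon_{C(A}v_{B)C'},
\]
with $t$ symmetric in $ABC$. Invariance is a polynomial identity in $z$ and $\bar z$, so it holds separately for the actions on unprimed and primed indices. A symmetric spinor fixed by these null rotations is a multiple of a power of $o$. Hence
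\[
t_{ABCC'}=t_0\,o_Ao_Bo_C\bar o_{C'},\qquad v_{BC'}=v_0\,o_B\bar o_{C'} .
\]
For $y\ne0$ put $\eta=o+y\iota$. Define $K_y$ by keeping $v$ and replacing $t$ with $t_0\,o_{(A}o_B\eta_{C)}\bar o_{C'}$. Then $K_y\to K(0)$ as $y\to0$, so $K_y\in\cal O$ for small $y$.

The unimodular transformation $o\to io$, $\eta\to-i\eta$ fixes $K_y$. By covariance it fixes $\Psi(K_y)$ up to sign. Its square acts on spinors as $-1$, so $\Psi(K_y)=0$. Continuity gives $\psi_0=0$, a contradiction. $\square$

\medskip
Every neighbourhood of the zero spinor contains nonzero singular spinors. The regular spinors are therefore the largest open set on which a correspondence of this kind can exist, and Theorem 1 attains it. A Dirac field that is singular somewhere is represented on the open region where it is regular.

Some parts of the programme of \cite{Singh} lie outside these results. The action (\ref{action}) was designed for its purpose, and we do not claim that it is unique. It is not polynomial, and zero torsion lies on the boundary of its domain. As in \cite{Singh}, the Dirac field is a one-particle wave function, so Fermi statistics is not addressed. Finally, because the equivalence is exact, the dynamics at $m\sim m_{pl}$ is that of a self-gravitating Dirac field. The theory thus has the two proposed limits without containing a mechanism for stochastic collapse of the wave function, which would need a further ingredient.

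\bigskip
\centerline{\bf REFERENCES}

\begin{thebibliography}{99}
\bibitem{SS} A. Sharma and T. P. Singh, {\it A possible correspondence between Ricci identities and Dirac equations in the Newman-Penrose formalism}, arXiv:1403.2231; {\it How the quantum emerges from gravity}, arXiv:1405.3915.
\bibitem{Singh} T. P. Singh, {\it General relativity, torsion, and quantum theory}, arXiv:1512.06982.
\bibitem{Hestenes} D. Hestenes, J. Math. Phys. {\bf 8}, 798 (1967).
\bibitem{DMH} A. Dimakis and F. M\"uller-Hoissen, J. Math. Phys. {\bf 26}, 1040 (1985).
\bibitem{Fabbri} L. Fabbri, {\it Geometrical Matter}, arXiv:2612.16429.
\bibitem{RM} F. Reifler and R. Morris, {\it Hestenes' tetrad and spin connections}, arXiv:0706.1258; {\it Geometric origin of physical constants in a Kaluza-Klein tetrad model}, arXiv:0706.1721.
\bibitem{BCV} J. Burnett, O. Chervova and D. Vassiliev, {\it Dirac equation as a special case of Cosserat elasticity}, arXiv:0812.3948. See also J. Burnett and D. Vassiliev, arXiv:1007.3481.
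\bibitem{Hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. {\bf 48}, 393 (1976).
\bibitem{HD} F. W. Hehl and B. K. Datta, J. Math. Phys. {\bf 12}, 1334 (1971).
\bibitem{KV} S. Khanapurkar, A. Varma, N. Mittal, N. Gupta and T. P. Singh, {\it Einstein-Cartan-Dirac equations in the Newman-Penrose formalism}, arXiv:1804.11334.
\bibitem{OVEH} Yu. N. Obukhov, E. J. Vlachynsky, W. Esser and F. W. Hehl, Phys. Rev. D {\bf 56}, 7769 (1997).
\bibitem{NP} E. Newman and R. Penrose, J. Math. Phys. {\bf 3}, 566 (1962).
\bibitem{JG} S. Jogia and J. B. Griffiths, Gen. Rel. Grav. {\bf 12}, 597 (1980).
\bibitem{Chandra} S. Chandrasekhar, {\it The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{AG} C. Armend\'ariz-Pic\'on and P. B. Greene, Gen. Rel. Grav. {\bf 35}, 1637 (2003).
\end{thebibliography}

\end{document}
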